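\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\keywords{monoid algebra, atomicity, Furstenberg domain, near atomicity, almost atomicity, Puiseux monoid, maximal common divisor}
\subjclass[2020]{Primary: 13F15, 13A05, 20M25; Secondary: 12F05}

\begin{document}

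\title[Atomicity and its weaker forms in monoid algebras]{On the ascent of atomicity and its weaker forms to monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral domain is atomic if its nonzero nonunits are products of irreducibles, and it is Furstenberg if they all have irreducible divisors. In connection with a question of Gilmer, Gotti and Rabinovitz found an atomic submonoid of $\qq_{\ge 0}$ that has no atomic monoid algebra. Here we construct a submonoid of $\qq_{\ge 0}$ whose monoid algebra over an arbitrary integral domain is neither Furstenberg nor nearly atomic. In this monoid every nonzero element is a sum of at most two atoms, maximal common divisors exist, and the almost ACCP holds. We then show that the next weaker property cannot be destroyed in the same way: the complex monoid algebra of every atomic submonoid of $\qq_{\ge 0}$ is almost atomic. More precisely, we characterize the fields of characteristic zero for which this is true. In rank two no such obstruction remains, and we construct a reduced atomic monoid none of whose monoid algebras is even quasi-atomic.
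\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A cancellative commutative monoid is called atomic when its nonunits are sums of atoms, and an integral domain is called atomic when its nonzero nonunits are products of irreducibles. Gilmer \cite[page~189]{rG84} asked whether the monoid algebra $R[M]$ must be atomic when the domain $R$ and the torsion-free monoid $M$ are. Roitman \cite{mR93} showed that the answer is negative for $M=\nn_0$, and Coykendall and Gotti \cite{CG19} showed that it is negative for fields $R$. The following result is the starting point of this paper. Recall that a Puiseux monoid is a submonoid of $\qq_{\ge0}$; up to isomorphism, the nontrivial ones are the reduced torsion-free monoids of rank one.

\begin{theorem}[Gotti and Rabinovitz \cite{GR25}]\label{thm:GR}
Some atomic Puiseux monoid $M$ has the property that, for every integral domain $R$, the algebra $R[M]$ is not atomic.
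\end{theorem}

The proof of Theorem~\ref{thm:GR} rests on two elements of $M$ having no maximal common divisor (MCD), and the resulting algebras over fields are still Furstenberg \cite[Section~4]{GR25}. This suggests the following question.

\begin{question}\label{q:main}
How much more than atomicity can be required of $M$ in Theorem~\ref{thm:GR}, and which of the weaker forms of atomicity can be made to fail in all the algebras $R[M]$?
\end{question}

The weaker forms we have in mind are those of Boynton and Coykendall \cite{BC15} and Lebowitz-Lockard \cite{nL19}: nearly atomic, almost atomic, quasi-atomic, Furstenberg, nearly Furstenberg, almost Furstenberg, and quasi-Furstenberg. Their definitions are recalled in Section~\ref{sec:background}.

The progress on Question~\ref{q:main} that we know of concerns special coefficient fields. For each prime~$p$, Gonzalez, Gotti, and Panpaliya \cite[Theorem~5.1]{GGP25} found an atomic Puiseux monoid whose algebra over $\ff_p$ is not quasi-atomic, and Blitz, Gotti, Han, and Liang \cite[Theorem~3.15]{BGHL26} found an atomic MCD Puiseux monoid whose algebra over $\ff_p$ is not atomic. Gotti and Li \cite[Example~5.5]{GL23} observed that the almost ACCP does not always ascend to monoid algebras over fields. Most recently, Gotti, Kulkarni, and Polo \cite[Theorems~1.1--1.3]{GKP26} proved that generalized Grams monoids, which satisfy the almost ACCP, have non-Furstenberg algebras over certain fields constructed for the purpose, although their algebras over $\qq$, $\cc$, and finite fields are atomic. Our main result strengthens both halves of Theorem~\ref{thm:GR} with a single monoid that works for all coefficients.

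\begin{main-theorem}
There exists a Puiseux monoid $M$ with the following properties.
\begin{enumerate}
\item Every nonzero element of $M$ is a sum of at most two atoms, $M$ is an MCD monoid, and $M$ satisfies the almost ACCP.
\item For every integral domain $R$, the algebra $R[M]$ is neither Furstenberg nor nearly atomic.
\item For every field $F$, the algebra $F[M]$ is not nearly Furstenberg.
\end{enumerate}
\end{main-theorem}

One cannot ask for the ACCP in part~(1), because taking degrees shows that the ACCP passes from a Puiseux monoid to its algebras over fields. It is natural to hope that near atomicity can be replaced by almost atomicity in part~(2). This turns out to be false. Call a field $F$ \emph{root-uniform} if, in each finite extension of $F(\sqrt{-1})$, an element that is an $n$-th power for infinitely many $n\in\nn$ is an $n$-th power for all $n\in\nn$. Algebraically closed fields and real closed fields are root-uniform, while finite fields and number fields are not.

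\begin{theorem}\label{thm:fields}
For a field $F$ of characteristic zero, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $F[M]$ is almost atomic for every atomic Puiseux monoid $M$.
\item[(b)] $F[M]$ is quasi-atomic for every atomic Puiseux monoid $M$.
\item[(c)] $F$ is root-uniform.
\end{enumerate}
\end{theorem}

This positive result is a rank-one phenomenon.

\begin{theorem}\label{thm:rank two}
There exists a rank-two submonoid $M$ of $\rr_{\ge0}$ with the properties in part~(1) of the Main Theorem such that $R[M]$ is not quasi-atomic for any integral domain $R$, and $F[M]$ is not quasi-Furstenberg for any field $F$.
\end{theorem}

Together, these results decide which of the properties listed above can fail over all fields at once, in rank one and in rank two (Corollary~\ref{cor:summary}). What we do not settle is Theorem~\ref{thm:fields} in positive characteristic, where we prove only the implications (a)~$\Rightarrow$~(b)~$\Rightarrow$~(c).

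\smallskip
In Section~\ref{sec:background}, we fix our terminology and record a lemma on division in monoid algebras.

\smallskip
In Section~\ref{sec:construction}, we introduce the tightening construction. It makes a monoid atomic by adjoining common divisors one at a time, while creating essentially no new factorizations of polynomial expressions of bounded degree.

\smallskip
In Section~\ref{sec:non-ascent}, we apply this construction three times, obtaining the Main Theorem, Theorem~\ref{thm:rank two}, and a counterexample over each field that is not root-uniform.

\smallskip
In Section~\ref{sec:ascent}, we study the group generated by the irreducibles of $F[M]$ by means of formal logarithms and Kummer theory, and we complete the proof of Theorem~\ref{thm:fields}.

\section{Background}\label{sec:background}

\subsection{General Notation}
We write $\nn$ for the set of positive integers and put $\nn_0:=\nn\cup\{0\}$. For $S\subseteq\rr$ and $r\in\rr$, the symbols $S_{\ge r}$, $S_{>r}$, and $S_{\le r}$ have their usual meaning. An algebraic closure of a field $F$ is denoted by $\overline F$. The group of $n$-th roots of unity is $\mu_n$, and $\mu_\infty$ is the group of all roots of unity.

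\subsection{Commutative Monoids}
All monoids are commutative, cancellative, and written additively. The difference group of $M$ is denoted by $\gp(M)$, and $M$ is said to be torsion-free, or of rank $r$, when $\gp(M)$ is. A \emph{positive monoid} is a submonoid of $\rr_{\ge0}$.

Let $M$ be a positive monoid, and set $M^\bullet:=M\setminus\{0\}$. An \emph{atom} is an element of $M^\bullet$ that is not a sum of two elements of $M^\bullet$, and $\mathcal A(M)$ is the set of atoms. We say that $d\in M$ \emph{divides} $s\in M$ if $s-d\in M$. A common divisor $d$ of a set $S$ is an \emph{MCD} of $S$ if $0$ is the only common divisor of $S-d$, and $M$ is an \emph{MCD monoid} if each nonempty finite subset has an MCD. An element $s$ \emph{satisfies the ACCP} if there is no infinite strictly ascending chain of principal ideals beginning with $s+M$. Finally, $M$ satisfies the \emph{almost ACCP} \cite{BGLZ24,GL23} if it is atomic and each nonempty finite subset $S$ has a common divisor $d$ such that some element of $S-d$ satisfies the ACCP.

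\subsection{Weaker Forms of Atomicity}
An element of an integral domain $A$ is \emph{atomic} if it is a unit or a product of irreducibles. In the next definitions, $b$ ranges over the nonzero nonunits of $A$, $c$ over the nonzero elements, and $a$ over the irreducibles. The domain $A$ is
\begin{itemize}
\item \emph{nearly atomic} if there is $c$ all of whose nonzero multiples are atomic;
\item \emph{quasi-atomic} if for each $b$ there is $c$ such that $bc$ is atomic, and \emph{almost atomic} if $c$ can always be chosen atomic;
\item \emph{quasi-Furstenberg} if for each $b$ there are $c$ and $a$ such that $a\mid bc$ and $a\nmid c$. It is \emph{almost Furstenberg}, \emph{nearly Furstenberg}, or \emph{Furstenberg} if $c$ can always be chosen atomic, independent of $b$, or equal to $1$, respectively.
\end{itemize}
We refer to \cite{nL19,LRZ23} for these notions. We have the implications
\[
\text{atomic}\Rightarrow\text{nearly atomic}\Rightarrow\text{almost atomic}\Rightarrow\text{quasi-atomic}\Rightarrow\text{quasi-Furstenberg}.
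\]
For the last one, given $b$, choose $c$ and a factorization $bc=a_1\cdots a_k$ into irreducibles with $k$ minimal; then $a_1\nmid c$. Thus, each of the properties above implies the quasi-Furstenberg property.

\subsection{Monoid Algebras}
If $R$ is an integral domain and $M$ is torsion-free, then $R[M]$ is an integral domain \cite[Theorem~8.1]{rG84}. For a positive monoid $M$, we view $R[M]$ inside $R[\rr]$ and write its elements as finite sums $\sum c_xX^x$. The largest and smallest exponents of a nonzero element $f$ are denoted by $\deg f$ and $\ord f$. Both are additive on products, so the units of $R[M]$ are those of $R$. Over a field $F$, additivity of the degree also gives the following two facts.
\begin{enumerate}
\item[(D1)] If the degree of $f\in F[M]$ is an atom of $M$, then $f$ is irreducible.
\item[(D2)] If the degrees of the nonconstant divisors of a nonzero $f\in F[M]$ have a positive lower bound, then $f$ is atomic.
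\end{enumerate}

\begin{lemma}\label{lem:division}
Let $M$ be a positive monoid, and let $g\in R[M]$ have nonzero constant term. If $h\in R[\rr]$ and $gh\in R[M]$, then $h\in R[M]$.
\end{lemma}

\begin{proof}
Write $h=h_1+h_2$, where $h_1\in R[M]$ and no exponent of $h_2$ lies in $M$. Then $gh_2\in R[M]$. If $h_2\neq0$, this contradicts $\ord gh_2=\ord h_2\notin M$.
\end{proof}

\section{The Tightening Construction}\label{sec:construction}

We call a positive monoid $M$ \emph{tight} if each nonempty finite subset $S$ of $M^\bullet\setminus\mathcal A(M)$ has a common divisor $u$ such that both $u$ and $\min S-u$ are atoms.

\begin{prop}\label{prop:tight}
A tight monoid has all the properties in part~(1) of the Main Theorem.
\end{prop}

\begin{proof}
Applying the definition to singletons, we see that each nonzero element is an atom or a sum of two atoms. Now let $S$ be any nonempty finite subset. It has a common divisor $d$ such that $S-d$ contains an element $y$ that is either zero or an atom: take $d=0$ if $S$ contains such an element, and use tightness otherwise. As $y$ has at most two divisors, it satisfies the ACCP. For the same reason $S-d$ has a largest common divisor $e$, and then $d+e$ is an MCD of $S$.
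\end{proof}

\subsection{Inert Extensions}
Let $D>0$. We call an extension $N\subseteq N'$ of positive monoids \emph{$D$-inert} if the following conditions hold.
\begin{enumerate}
\item[(I1)] Every atom $a$ of $N$ with $a\le D$ is an atom of $N'$.
\item[(I2)] If $R$ is an integral domain and $g_1,\dots,g_k\in R[N']$ are such that $g_1\cdots g_k$ is a nonzero element of $R[N]$ of degree at most $D$, then there are $x_1,\dots,x_k\in\rr$ with sum $0$ such that $X^{-x_i}g_i\in R[N]$ for every $i$.
\end{enumerate}
The name is borrowed from Cohn's inert embeddings \cite{pC68}. A $D$-inert extension is $D'$-inert for $D'\le D$, and a composite of $D$-inert extensions is $D$-inert. Since each condition involves finitely many elements at a time, the union of an ascending chain of $D$-inert extensions of $N$ is again a $D$-inert extension of $N$.

We check inertness by comparison with a monoid having fewer relations. A \emph{$D$-model} of $N'$ is a surjective homomorphism $\nu\colon\widetilde N\to N'$, with $\widetilde N$ torsion-free, that is injective on $\nu^{-1}([0,D])$. In this situation each $y\in N'_{\le D}$ has a unique preimage $\widetilde y$, and $y$ is an atom if and only if $\widetilde y$ is an atom. Replacing each exponent by its preimage, we assign to each $g\in R[N']$ of degree at most $D$ a \emph{lift} $\widetilde g\in R[\widetilde N]$. If $\deg gh\le D$, then $\widetilde g\,\widetilde h$ has its exponents in $\nu^{-1}([0,D])$ and maps to $gh$, so it is the lift of $gh$.

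\begin{lemma}\label{lem:sum}
Let $N$ be a positive monoid, and let $B$ be a subgroup of $\rr$ with $B\cap\gp(N)\cap[-D,D]=\{0\}$. Set $N':=N+B_{\ge0}$. Then addition $N\times B_{\ge0}\to N'$ is a $D$-model, and $N\subseteq N'$ is $D$-inert.
\end{lemma}

\begin{proof}
If $x+b=x'+b'\le D$ with $x,x'\in N$ and $b,b'\in B_{\ge0}$, then $b-b'\in B\cap\gp(N)\cap[-D,D]$. Hence addition is a $D$-model. Condition (I1) holds because $(a,0)$ is an atom of $N\times B_{\ge0}$ for each $a\in\mathcal A(N)$. In (I2), the product of the lifts $\widetilde g_i\in R[N][B_{\ge0}]$ has degree $0$ over the domain $R[N]$. So each $\widetilde g_i$ has degree $0$ over $R[N]$, and we can take $x_i=0$.
\end{proof}

The next lemma is a monoid version of Roitman's device \cite{mR93} of adjoining a generic common divisor by means of an extended Rees algebra; see also \cite[Section~3]{DGH26}. When $S$ is a singleton, it resembles the splitting of an element into two atoms with new denominators used in \cite{CG19,GR25}. The point here is that $u$ may be rational.

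\begin{lemma}\label{lem:Rees}
Let $N$ be a positive monoid, and let $S$ be a nonempty finite subset of $N^\bullet\setminus\mathcal A(N)$ with $s:=\min S\le D$. Take $u\in(s/3,2s/3)$ such that $ju\notin\gp(N)$ for all integers $j$ with $1\le j\le 6D/s$. Let $N'$ be generated by $N\cup\{u\}\cup(S-u)$. Then $N\subseteq N'$ is $D$-inert, and $u$ and $s-u$ are atoms of $N'$.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the submonoid of $N\times\zz$ generated by $N\times\{0\}$, $(0,1)$, and $S\times\{-1\}$, and define $\nu\colon\widetilde N\to N'$ by $\nu(x,k):=x+ku$. Observe that
\begin{equation}\label{eq:Rees}
\text{if $(x,k)\in\widetilde N$ and $k<0$, then a sum of $|k|$ elements of $S$ divides $x$ in $N$.}
\end{equation}
As both $u$ and $s-u$ exceed $s/3$, it follows that $\nu(x,k)\ge|k|s/3$ on all of $\widetilde N$. Thus, if $\nu(x,k)=\nu(x',k')\le D$, then $|k-k'|\le6D/s$ and $(k-k')u\in\gp(N)$. This forces $(x,k)=(x',k')$, and so $\nu$ is a $D$-model.

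Let $a\in\mathcal A(N)$, and suppose that $(a,0)=(x,k)+(y,-k)$ in $\widetilde N$. If $k\ne0$, then by \eqref{eq:Rees} an element of $S$ divides $a$, which is impossible because $S$ contains neither $0$ nor an atom. Hence $k=0$, and one of the summands is zero. This proves (I1). Next, if $(0,1)=(0,k)+(0,l)$, then $k,l\ge0$ by \eqref{eq:Rees}, so one summand is zero. If $(s,-1)=(x,k)+(y,l)$ with, say, $k<0$, then $s\ge x\ge|k|s$, whence $(x,k)=(s,-1)$. Therefore $u$ and $s-u$ are atoms of $N'$.

For (I2), grade the domain $R[\widetilde N]$ by the second coordinate. The product of the lifts $\widetilde g_i$ is homogeneous of degree $0$. Hence each $\widetilde g_i$ is homogeneous, say of degree $k_i$, and $\sum k_i=0$. We can take $x_i:=k_iu$.
\end{proof}

\subsection{Description of the Construction}
We now alternate the two kinds of extensions while letting $D$ grow.

\begin{prop}\label{prop:tightening}
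Let $U$ be a rank-one dense subgroup of $\rr$, and let $(B_n)_{n\ge1}$ be subgroups of $\qq$ with $B_1$ dense. Set $C_n:=B_1+\dots+B_n$, and assume that
\begin{enumerate}
\item[(i)] $U\cap C_n$ is cyclic (possibly trivial) for every $n\ge1$, and
\item[(ii)] $B_n\cap(U+C_{n-1})\cap[-n,n]=\{0\}$ for every $n\ge2$.
\end{enumerate}
Then there are positive monoids $\{0\}=M_0\subseteq N_1\subseteq M_1\subseteq N_2\subseteq\cdots$, with union $M$, such that the following statements hold.
\begin{enumerate}
\item $M$ is tight and $M\subseteq U+\bigcup_nC_n$.
\item $N_n=M_{n-1}+(B_n)_{\ge0}$, and addition $M_{n-1}\times(B_n)_{\ge0}\to N_n$ is an $n$-model.
\item The extension $N_n\subseteq M$ is $n$-inert for every $n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $U+\bigcup_nC_n$ is countable. Let $(S_n)_{n\ge1}$ list the nonempty finite sets of its positive elements, each set appearing infinitely often. Put $C_0:=\{0\}$. We define the monoids recursively so that $\gp(M_n)=C_n+U_n$ for a finitely generated subgroup $U_n$ of $U$, starting with $U_0:=\{0\}$.

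Given $M_{n-1}$, define $N_n$ as in~(2). Lemma~\ref{lem:sum} applies with $D=n$, trivially for $n=1$ and by~(ii) for $n\ge2$. This proves~(2) and shows that $M_{n-1}\subseteq N_n$ is $n$-inert. Let $s:=\min S_n$. If $s>n$ or $S_n\not\subseteq N_n^\bullet\setminus\mathcal A(N_n)$, set $M_n:=N_n$. Otherwise, observe that
\[
U\cap\gp(N_n)=U_{n-1}+(U\cap C_n)
\]
is finitely generated by~(i), and so it is cyclic. As $U$ is dense, we can take $\epsilon\in U_{>0}$ so small that $j\epsilon\notin\gp(N_n)$ for $1\le j\le6n/s$. As $B_1$ is dense, we can then take $u\in(\epsilon+B_1)\cap(s/3,2s/3)$. Let $M_n$ be the extension of $N_n$ that Lemma~\ref{lem:Rees} gives for $S_n$, $u$, and $D=n$. Its difference group is $C_n+U_{n-1}+\zz\epsilon$, as required.

Every step of the chain from $N_n$ onward is $n$-inert. Hence both $N_n\subseteq M$ and $M_n\subseteq M$ are $n$-inert, and (3) follows. To see that $M$ is tight, let $S$ be a nonempty finite subset of $M^\bullet\setminus\mathcal A(M)$. For all large $n$, each element of $S$ is a sum of two nonzero elements of $N_n$. Choose such an $n$ with $n\ge\min S$ and $S_n=S$. Then $S$ has a common divisor $u$ in $M_n$ such that $u$ and $\min S-u$ are atoms of $M_n$. Both are at most $n$, so they are atoms of $M$ by~(I1).
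\end{proof}

\section{Non-Ascent to Monoid Algebras}\label{sec:non-ascent}

Our counterexamples contain polynomial expressions whose factors keep splitting. This mechanism appears, for special fields, in \cite{CG19,GGP25,GKP26}. Using infinitely many primes makes it independent of the coefficients, and inertness keeps other factors from appearing.

\subsection{Counterexamples over All Integral Domains}
In the next two lemmas, $R$ is an integral domain, $B$ is a subgroup of $\qq$ such that $pB=B$ for infinitely many primes $p$, and $M$ is a positive monoid containing $B_{\ge0}$. We also fix $t\in B_{>0}$ and $m\in\nn$.

\begin{lemma}\label{lem:split}
If $g(Y)$ is a nonconstant divisor of $Y^m-1$ in $R[Y]$, then no irreducible of $R[M]$ is divisible by $g(X^t)$ in $R[\rr]$.
\end{lemma}

\begin{proof}
Take a prime $p\nmid m$ with $pB=B$, and a power $e>1$ of $p$ with $e\equiv1\pmod m$. Then $g(Y^e)\equiv g(Y)\pmod{Y^m-1}$, and so $g(Y^e)=g(Y)h(Y)$ for a nonconstant $h\in R[Y]$. Thus, $g(X^t)=g(X^{t/e})h(X^{t/e})$ is a product of two nonunits of $R[M]$. Since $g(0)\ne0$, Lemma~\ref{lem:division} shows that an element of $R[M]$ divisible by $g(X^t)$ in $R[\rr]$ is divisible by it in $R[M]$. Such an element is not irreducible.
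\end{proof}

\begin{lemma}\label{lem:core}
Let $T$ be a torsion-free monoid, and let $\Phi\colon R[T][Y]\to R[\rr]$ be an $R$-algebra homomorphism with $\Phi(Y)=X^t$. Let $a_1,\dots,a_k\in R[M]$. Suppose that there are $w_1,\dots,w_k\in R[T][Y]$ such that $Y^m-1$ divides $w_1\cdots w_k$ and each $\Phi(w_i)$ is associate to $a_i$ in $R[\rr]$. Then the following statements hold.
\begin{enumerate}
\item Some $a_i$ is not irreducible in $R[M]$.
\item If $R$ is a field, $k=2$, and $a_1$ is irreducible, then $X^{mt}-1$ divides $a_2$ in $R[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The prime element $Y-1$ of $R[T][Y]$ divides some $w_i$. Then $X^t-1$ divides $a_i$ in $R[\rr]$, and Lemma~\ref{lem:split} applies.

(2) Each irreducible factor $g$ of $Y^m-1$ in $R[Y]$ is prime in $R[T][Y]$, since the quotient ring is the domain $(R[Y]/(g))[T]$. By Lemma~\ref{lem:split}, no such $g$ divides $w_1$. Hence $Y^m-1$ divides $w_2$. Now apply $\Phi$ and Lemma~\ref{lem:division}.
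\end{proof}

We are ready for the main result.

\begin{proof}[Proof of the Main Theorem]
Partition the odd primes into infinite sets $P_1,P_2,\dots$, and set
\[
U:=\zz[1/2]\quad\text{and}\quad B_n:=2^n\,\zz[\,1/p:p\in P_n\,].
\]
Comparing denominators, we find that $U\cap C_n\subseteq\zz$ and that $B_n\cap(U+C_{n-1})\subseteq B_n\cap\zz=2^n\zz$. Since $2^n>n$, the hypotheses of Proposition~\ref{prop:tightening} hold. Let $M$ be the resulting tight Puiseux monoid. Part~(1) follows from Proposition~\ref{prop:tight}. Fix an integral domain $R$.

\smallskip
\noindent\textsc{Claim 1.} If $s\in B_1\cap(0,1]$, then $X^s-1$ has no irreducible divisor in $R[M]$.

\smallskip
\noindent\textsc{Proof of Claim 1.} Suppose that $X^s-1=ah$ in $R[M]$ with $a$ irreducible. The extension $(B_1)_{\ge0}=N_1\subseteq M$ is $1$-inert, so $X^{-x}a$ and $X^xh$ lie in $R[N_1]$ for some $x\in\rr$. As $\ord a=\ord h=0$, we must have $x=0$. Choose $t\in(B_1)_{>0}$ such that $a,h\in R[X^t]$ and $s=mt$ with $m\in\nn$. Then $a=g(X^t)$ for a divisor $g$ of $Y^m-1$ in $R[Y]$. A constant divisor of $Y^m-1$ is a unit, so $g$ is nonconstant. This contradicts Lemma~\ref{lem:split}.

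\smallskip
\noindent\textsc{Claim 2.} For each nonzero $c\in R[M]$, there is a nonzero nonunit $f\in R[M]$ such that $cf$ is not atomic and, if $R$ is a field, every irreducible divisor of $cf$ divides $c$.

\smallskip
\noindent\textsc{Proof of Claim 2.} Choose $n\ge\deg c+1$ with $c\in R[M_{n-1}]$, take $s\in B_n\cap(0,1]$, and set $f:=X^s-1$. Then $cf\in R[N_n]$ and $\deg cf\le n$. Consider any factorization $cf=a_1\cdots a_k$ in $R[M]$. As $N_n\subseteq M$ is $n$-inert, there are elements $X^{-x_i}a_i$ of $R[N_n]$ whose product is $cf$. Let $w_i$ be their lifts to $R[M_{n-1}\times(B_n)_{\ge0}]$. Choose $t\in(B_n)_{>0}$ such that $s=mt$ with $m\in\nn$ and every $w_i$ lies in
\[
R[M_{n-1}\times t\nn_0]=R[M_{n-1}][Y],
\]
where $Y$ is the monomial with exponent $(0,t)$. The product $w_1\cdots w_k$ is the lift of $cf$, namely $c\,(Y^m-1)$. Hence Lemma~\ref{lem:core} applies with $B=B_n$ and $T=M_{n-1}$. By its first part, the $a_i$ are not all irreducible, so $cf$ is not atomic. By its second part, if $R$ is a field and $cf=a_1a_2$ with $a_1$ irreducible, then $a_2/f\in R[M]$, and so $a_1$ divides $c$.

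\smallskip
Claim~1 shows that $R[M]$ is not Furstenberg. Claim~2 shows that $R[M]$ is not nearly atomic and that it is not nearly Furstenberg when $R$ is a field.
\end{proof}

In rank two, one polynomial expression $f$ serves for every $c$.

\begin{proof}[Proof of Theorem~\ref{thm:rank two}]
Apply Proposition~\ref{prop:tightening} with $U=\sqrt2\,\qq$, $B_1=\qq$, and $B_n=\{0\}$ for $n\ge2$. We obtain a tight monoid $M$ with $\qq_{\ge0}\subseteq M\subseteq\qq\oplus U$. As $\qq_{\ge0}$ has no atoms, the first inclusion is strict, and so $M$ has rank two.

Let $c\in R[M]$ be nonzero, and suppose that $c(X-1)=a_1\cdots a_k$ in $R[M]$. For a suitable $m\in\nn$, the elements $c,a_1,\dots,a_k$ lie in the Laurent polynomial ring $R[U][Y,Y^{-1}]$, where $Y:=X^{1/m}$. After multiplying them by large powers of $Y$, we are in the setting of Lemma~\ref{lem:core} with $B=\qq$, $T=U$, and $t=1/m$. Hence $c(X-1)$ is not atomic and, if $R$ is a field, each of its irreducible divisors divides $c$. Since $c$ is arbitrary, the theorem follows.
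\end{proof}

\subsection{Fields that Are Not Root-Uniform}
The following criterion is needed for both directions of Theorem~\ref{thm:fields}.

\begin{lemma}\label{lem:chain}
Let $F$ be a field, let $M$ be a Puiseux monoid, and let $(t_n)_{n\ge1}$ be positive rationals such that $t_n\in t_{n+1}\nn$ and $M\subseteq\bigcup_nt_n\zz$. Suppose that, for every $n$, the element $f_n\in F[M]\cap F[X^{t_n}]$ has nonzero constant term, is irreducible in $F[X^{t_n}]$ but not in $F[M]$, and is divisible by $f_{n+1}$ in $F[X^{t_{n+1}}]$. Then $F[M]$ is not quasi-atomic.
\end{lemma}

\begin{proof}
Suppose that $cf_1=a_1\cdots a_k$, where $c\in F[M]$ and the $a_i$ are irreducible in $F[M]$. For large $n$, all these elements lie in $F[X^{t_n}]$, where the prime $f_n$ must divide some $a_i$. By Lemma~\ref{lem:division}, the nonunit $f_n$ divides $a_i$ in $F[M]$. Thus, $f_n$ is irreducible in $F[M]$, a contradiction.
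\end{proof}

\begin{prop}\label{prop:bad fields}
If a field $F$, of any characteristic, is not root-uniform, then there is a tight Puiseux monoid $M$ such that $F[M]$ is not quasi-atomic.
\end{prop}

\begin{proof}
Take a finite extension $K$ of $F(\sqrt{-1})$ and $\alpha\in K^\times$ such that the set $E$ of those $n$ for which $\alpha$ is an $n$-th power in $K$ is an infinite proper subset of $\nn$. The set $E$ is closed under divisors and least common multiples. Hence there are a prime $q$ and $e\in\nn_0$ with $q^e\in E$ and $q^{e+1}\notin E$, and there is an unbounded chain $k_1\mid k_2\mid\cdots$ of integers prime to $q$ with $q^ek_n\in E$. By K\"onig's lemma, we can choose $\beta_n\in K$ such that $\beta_n^{q^ek_n}=\alpha$ and $\beta_{n+1}^{k_{n+1}/k_n}=\beta_n$ for every $n$.

No $\beta_n$ is a $q$-th power in $K$. Recall that $Y^{q^j}-\beta$ is irreducible over $K$ if $\beta$ is not a $q$-th power in $K$ and, when $q=2$, is not of the form $-4\gamma^4$ with $\gamma\in K$ \cite[Chapter~VI, Theorem~9.1]{sL02}. Since $\sqrt{-1}\in K$, elements of the latter form are squares. So $Y^{q^j}-\beta_n$ is irreducible over $K$, and hence over $F(\beta_n)$, for all $j$. If $g_n$ is the minimal polynomial of $\beta_n$ over $F$, it follows that $g_n(Y^{q^j})$ is irreducible over $F$.

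Apply Proposition~\ref{prop:tightening} with $U=\zz[1/q]$, $B_1=\bigcup_n\frac1{k_n}\zz$, and $B_n=\{0\}$ for $n\ge2$, noting that $U\cap B_1=\zz$. The resulting tight monoid $M$ contains $(B_1)_{\ge0}$ and is contained in $\bigcup_nt_n\zz$, where $t_n:=1/(q^nk_n)$. The element $f_n:=g_n(X^{1/k_n})$ of $F[M]$ has nonzero constant term, is irreducible in $F[X^{t_n}]$, and is divisible by $f_{n+1}$ in $F[X^{1/k_{n+1}}]$. Since $0<\deg f_n\le[K:F]/k_n$ tends to $0$, no $f_n$ is irreducible in $F[M]$. Now Lemma~\ref{lem:chain} applies.
\end{proof}

\section{Ascent of Almost Atomicity in Rank One}\label{sec:ascent}

Throughout this section, $F$ is a field of characteristic zero, $M$ is an atomic Puiseux monoid, and $G:=\gp(M)$. Let $H$ be the group of quotients of atomic elements of $F[M]$. Then $F[M]$ is almost atomic if and only if $H$ contains all its nonzero elements. By (D1), the group $H$ contains $X^x$ for every $x\in G$.

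If $0$ is not a limit point of $M^\bullet$, then $F[M]$ is atomic by (D2), and the results we are after are trivial. We therefore assume that $M^\bullet$ has arbitrarily small elements. In particular, $M$ has infinitely many atoms.

A \emph{gap} is an element of $\qq_{>0}\setminus M$, and a \emph{level} is an element $t\in G_{>0}$ such that $t\zz$ contains at least three atoms. Each finite subset of $G$ lies in $t\zz$ for some level $t$. If $t$ is a level, two of the atoms in $t\zz$ differ by a positive multiple of $2t$. Hence $2t$ is a gap, and so is $t/n$ for every $n\in\nn$. On the other hand, $t\nn$ contains only finitely many gaps. Indeed, if $t=y-y'$ with $y,y'\in M$ and $n\in\nn$ satisfies $ny'\in t\zz$, then $ny'$ and $ny'+t$ are consecutive multiples of $t$ in $M$.

We call a polynomial or power series \emph{normalized} if its order is $0$ and its constant term is $1$. For a nonzero $f\in F[\qq]$, let $f^\circ$ be the normalized element obtained by dividing $f$ by its lowest term, and write
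\[
\log f^\circ=\sum_{x\in\qq_{>0}}\lambda_x(f)X^x .
\]
Each $\lambda_x$ turns products into sums, so it extends to quotients. For $t\in\qq_{>0}$, a normalized $f\in F[X^t]$ can be written as $\prod_\rho(1-\rho X^t)$ with $\rho\in\overline F^\times$. We call these $\rho$, counted with multiplicity, the \emph{$t$-roots} of $f$. Then $\lambda_x(f)=0$ for $x\notin t\nn$, and
\begin{equation}\label{eq:power sums}
\lambda_{jt}(f)=-\frac1j\sum_\rho\rho^j\qquad(j\in\nn).
\end{equation}
Both $\log$ and $\exp$ preserve the property of having all exponents in $M$. Therefore a normalized $f\in F[[X^t]]$ has all its exponents in $M$ if and only if $\lambda_x(f)=0$ for every gap $x$. We use this repeatedly.

\subsection{A Supply of Atomic Elements}
We first show that sufficiently general elements of $F[M]$ with nonzero constant term are atomic.

\begin{lemma}\label{lem:norm}
Let $\ell$ be a normalized irreducible of $F[X^t]$ with $\ell\notin F[M]$. Then no nonconstant normalized divisor of $\ell$ in $F[\qq_{\ge0}]$ belongs to $F[M]$.
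\end{lemma}

\begin{proof}
Let $h$ be such a divisor, say in $F[X^{t/k}]$. As $\ell(X)$ has no repeated $(t/k)$-roots, those of $h$ form a nonempty Galois-stable set. The map $\rho\mapsto\rho^k$ sends this set to the set of $t$-roots of $\ell$, which is a single Galois orbit. So all its fibers have the same size $e\ge1$, and \eqref{eq:power sums} gives $\lambda_x(h)=\frac ek\lambda_x(\ell)$ for $x\in t\nn$. The right-hand side is nonzero for some gap $x\in t\nn$, whence $h\notin F[M]$.
\end{proof}

We need two standard facts about a finitely generated extension $K_0$ of $\qq$ (see, for instance, \cite[Lemma~3.3 and its proof]{GKP26}). First, the algebraic numbers in $K_0$ form a number field, so only finitely many roots of unity have degree over $K_0$ below a given bound. Second, an element of $K_0^\times$ of infinite order is an $n$-th power in $K_0$ for only finitely many $n$. We also use Schinzel's theorem \cite[Theorem~2]{aS77}: if $\beta\in K_0^\times$ and $Y^n-\beta$ has abelian Galois group over $K_0$, then $\beta^{w}$ is an $n$-th power in $K_0$, where $w$ is the number of $n$-th roots of unity in $K_0$.

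\begin{lemma}\label{lem:Kummer}
Let $\Lambda$ be a finite subset of $\overline F^\times$, and let $\alpha\in\Lambda$ be such that $\alpha'/\alpha\notin\mu_\infty$ for all $\alpha'\in\Lambda\setminus\{\alpha\}$. Then there is $n_0\in\nn$ with the following property. If $n>n_0$ and $\Omega$ is a finite multiset in $\overline F$ with $\rho^n\in\Lambda$ for all $\rho\in\Omega$, then
\[
\sum_{\rho\in\Omega}\rho=0\quad\text{implies}\quad\sum_{\rho\in\Omega,\ \rho^n=\alpha}\rho=0.
\]
\end{lemma}

\begin{proof}
Set $K_0:=\qq(\Lambda)$ and $L:=K_0(\mu_\infty)$. The extension $L/K_0$ is abelian. By the facts just recalled, there is $n_0$ such that none of the quotients $\alpha'/\alpha$ with $\alpha'\ne\alpha$ is an $n$-th power in $L$ for $n>n_0$. Fix $n>n_0$ and $\beta$ with $\beta^n=\alpha$, and consider the trace from the finite Galois extension $L(\rho/\beta:\rho\in\Omega)$ to $L$. If $\rho^n=\alpha$, then $\rho/\beta\in L$. Otherwise $\rho/\beta\notin L$, so some automorphism multiplies $\rho/\beta$ by a root of unity different from $1$, and the trace of $\rho/\beta$ is $0$. The lemma follows by taking the trace of $\sum\rho/\beta=0$.
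\end{proof}

For normalized $f,g\in F[X^t]$, we say that $g$ is \emph{isolated from} $f$ if no $t$-root of $f$ has the form $\zeta\alpha$, where $\alpha$ is a $t$-root of $g$ and $\zeta\in\mu_\infty\setminus\{1\}$.

\begin{lemma}\label{lem:atomic}
Let $t$ be a level, and let $\ell,g\in F[X^t]$ be normalized with $\ell g\in F[M]$. Suppose that $g$ is isolated from $\ell g$, and that $\ell$ is either $1$ or an irreducible of $F[X^t]$ not in $F[M]$. Then $\ell g$ is atomic in $F[M]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $t$-roots of $\ell g$. Choose $n_0$ as in Lemma~\ref{lem:Kummer}, valid for all $t$-roots $\alpha$ of $g$, and set $n_1:=n_0!$. By (D2), it suffices to show that every nonconstant normalized divisor $h$ of $\ell g$ in $F[M]$ has degree at least $t/n_1$.

Take a multiple $k$ of $n_1$ such that $h$ divides $\ell g$ in $F[X^{t/k}]$, and let $\Omega$ be the multiset of $(t/k)$-roots of $h$. By Lemma~\ref{lem:norm}, $h$ does not divide $\ell$, so it is not relatively prime to $g$. Hence there is $\rho_0\in\Omega$ such that $\alpha:=\rho_0^k$ is a $t$-root of $g$. Let $\zeta$ be a primitive $k$-th root of unity, let $c_i$ be the multiplicity of $\rho_0\zeta^i$ in $\Omega$, and set $Q(Z):=\sum_{i=0}^{k-1}c_iZ^i\in\zz[Z]$.

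Let $n>n_0$ be a divisor of $k$. Since $t/n$ is a gap, \eqref{eq:power sums} yields $\sum_{\rho\in\Omega}\rho^{k/n}=0$. Applying Lemma~\ref{lem:Kummer} to the elements $\rho^{k/n}$, we obtain $Q(\zeta^{k/n})=0$. As $Q$ has rational coefficients, it vanishes at every primitive $n$-th root of unity. Therefore $Z^k-1$ divides $(Z^{n_1}-1)Q(Z)$, which means that $c_{i+n_1}=c_i$ for all $i$. Since $c_0\ge1$, the multiset $\Omega$ has at least $k/n_1$ elements, and so $\deg h\ge t/n_1$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $f\in F[X^t]$ and $T_0,\dots,T_r\in F[[X^t]]$ be normalized, and let $L\in\nn$. Then there are $g_0,\dots,g_r\in F[X^t]$ such that $g_i\equiv T_i\pmod{X^{Lt}}$ and $g_0\cdots g_r$ is isolated from $fg_0\cdots g_r$.
\end{lemma}

\begin{proof}
We regard everything as a polynomial in $Y:=X^t$, whose roots are the inverses of the $t$-roots. We can assume that each $T_i$ is a polynomial of degree less than $L$, and we seek
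\[
g_i=T_i+Y^L(u_i+v_iY)\quad\text{with }(u_i,v_i)\in\qq^2.
\]
Let $K_0$ be generated over $\qq$ by the coefficients of $f,T_0,\dots,T_r$. The degree over $K_0$ of a quotient of two roots of $fg_0\cdots g_r$ is bounded independently of our choices. Hence only a fixed finite set $W\subseteq\mu_\infty\setminus\{1\}$, which we take to be closed under inversion, has to be considered.

Suppose that $g_0,\dots,g_{i-1}$ have been chosen, and let $\zeta\in W$. For each root $y$ of $fg_0\cdots g_{i-1}$, the equation $g_i(\zeta y)=0$ confines $(u_i,v_i)$ to a line. Next, if $g_i(y)=g_i(\zeta y)=0$ for some $y\in\overline F$, then $y\ne0$, and these two linear equations express $u_i$ and $v_i$ as fixed rational functions of $y$. This confines $(u_i,v_i)$ to an algebraic curve. Finitely many curves cannot cover $\qq^2$, so a suitable pair exists.
\end{proof}

\subsection{The Group Generated by the Irreducibles}
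Our next goal is to prescribe the numbers $\lambda_x$ at the gaps by using irreducibles. The following lemma is where rank one and the existence of small elements are combined.

\begin{lemma}\label{lem:packing}
For each $z\in G_{>0}$, there are an atom $b$ and elements $o,s_1,\dots,s_k\in M$ such that $o<s_i\le b$ for every $i$ and $z=\sum_{i=1}^k(s_i-o)$.
\end{lemma}

\begin{proof}
Choose atoms $a<b$ such that $z$ is an integer combination of atoms not exceeding $b$. Each such atom has a positive multiple in $\nn a$. Hence, for some $k_0,l_0\in\nn$, the element $z+k_0a$ is a sum of $l_0$ atoms not exceeding $b$. Write $ma=nb$ with $m>n\ge1$. Then $z+(k_0+jm)a$ is a sum of $l_0+jn$ such atoms for every $j\in\nn$. Taking $j$ large and padding with zeros, we find $k\ge2$ such that
\[
\delta:=\frac{2z}{2k-1}<b-a\quad\text{and}\quad z+ka=y_1+\dots+y_{k-1}\ \text{ with }y_i\in M_{\le b}.
\]
For $\sigma\in M^\bullet$, let $o$ be the largest element of $a+\nn_0\sigma$ not exceeding $b-\delta$. For $i<k$, let $s_i$ be the largest element of $y_i+\nn_0\sigma$ not exceeding $b$. Finally, set $s_k:=z+ko-\sum_{i<k}s_i$, and note that $s_k\in\zz\sigma$. As $\sigma\to0$, we have
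\[
o\to b-\delta,\qquad s_i\to b\ \ (i<k),\qquad s_k\to b+z-k\delta=b-\delta/2.
\]
So if $\sigma$ is small enough, then $o<s_i\le b$ for all $i$. In particular, $s_k$ is a positive multiple of $\sigma$ and belongs to $M$.
\end{proof}

\begin{lemma}\label{lem:prescribe}
For each gap $z\in G$ and each $c\in F$, there is $w\in H$ such that $\lambda_z(w)=c$ and $\lambda_x(w)=0$ for all other gaps $x$.
\end{lemma}

\begin{proof}
With the notation of Lemma~\ref{lem:packing}, set $S:=\{s_1,\dots,s_k,b\}$ and $f:=X^o+\sum_{s\in S}c_sX^s$. Expanding the logarithm gives
\[
\lambda_z(f)=\sum(-1)^{n-1}\frac{(n-1)!}{\prod_sn_s!}\prod_{s\in S}c_s^{n_s},
\]
where the sum runs over all $(n_s)\in\nn_0^S$ with $\sum n_s(s-o)=z$, and $n:=\sum n_s$. By Lemma~\ref{lem:packing}, this is a nonzero polynomial in the $c_s$. Fix nonzero rationals $c_s$ with $\lambda_z(f)\neq0$.

Take a level $t$ with $f\in F[X^t]$, and write $z=jt$. For $\theta\in F^\times$, let $f_\theta$ be obtained from $f$ by substituting $\theta X^t$ for $X^t$. Then $f_\theta\in F[M]$ has degree $b$, so it is irreducible by (D1). Moreover, $\lambda_{it}(f_\theta)=\theta^i\lambda_{it}(f)$ for every $i$. Let $E$ be the finite set of those $i\in\nn$ for which $it$ is a gap, and let $V$ be the additive subgroup of $F^E$ generated by the vectors $(\lambda_{it}(f_\theta))_{i\in E}$. It suffices to show that $V$ contains the $j$-th coordinate axis.

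The group $V$ is stable under the maps $\Theta_\theta\colon(y_i)\mapsto(\theta^iy_i)$. Applying $\prod_{i\in E\setminus\{j\}}(\Theta_2-2^i)$ to the vector of $f$, we get a nonzero vector $v\in V$ on the $j$-th axis. Then $\theta^jv\in V$ for every $\theta\in F$. The $j$-th powers generate $F$ as an additive group, because the $(j-1)$-st finite difference of $\theta^j$ is $j!\,\theta$ plus a constant. Hence $Fv\subseteq V$.
\end{proof}

\begin{prop}\label{prop:in H}
Let $t$ be a level, and let $\ell$ be a normalized irreducible of $F[X^t]$. If $\ell\notin F[M]$, then $\ell\in H$.
\end{prop}

\begin{proof}
Only finitely many gaps $x$ satisfy $\lambda_x(\ell)\ne0$, and they lie in $G$. By Lemma~\ref{lem:prescribe}, there are products $w$ and $w'$ of irreducibles of $F[M]$ such that $\lambda_x(\ell w)=\lambda_x(w')$ for all gaps $x$. An irreducible $a$ with $a^\circ\in F[M]$ contributes nothing to these equalities, so we can assume that no such $a$ occurs in $w$ or $w'$. Set $f:=(\ell w)^\circ$ and $f':=(w')^\circ$. It suffices to prove that $f/f'\in H$.

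Choose a level $\tau$ such that $\ell$ and all the irreducibles involved lie in $F[X^\tau]$. Write
\[
f=\prod_{i\in I}\ell_i\quad\text{and}\quad f'=\prod_{i\in J}\ell_i,
\]
where $I$ and $J$ are disjoint finite subsets of $\nn$ and the $\ell_i$ are normalized irreducibles of $F[X^\tau]$. No $\ell_i$ belongs to $F[M]$. For the factors of $\ell$, this is Lemma~\ref{lem:norm}. If a factor $\ell_i$ of one of our irreducibles $a$ belonged to $F[M]$, then it would divide $a$ in $F[M]$ by Lemma~\ref{lem:division}, forcing $a^\circ=\ell_i\in F[M]$.

Choose $L\in\nn$ such that $j\tau\in M$ for all $j\ge L$. Lemma~\ref{lem:generic} provides $g_0\equiv f$ and $g_i\equiv\ell_i^{-1}$ modulo $X^{L\tau}$, for $i\in I\cup J$, whose product $g$ is isolated from $ff'g$. Modulo $X^{L\tau}$, we have
\[
\ell_ig_i\equiv1,\qquad g_0\prod_{i\in I}g_i\equiv1,\qquad g_0\prod_{i\in J}g_i\equiv f/f'.
\]
The series $f/f'$ has all its exponents in $M$, since $\lambda_x(f/f')=0$ at every gap. Hence all the left-hand sides belong to $F[M]$, and they are atomic by Lemma~\ref{lem:atomic}. Therefore
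\[
\frac f{f'}=\frac{\prod_{i\in I}\ell_ig_i}{\prod_{i\in J}\ell_ig_i}\cdot\frac{g_0\prod_{i\in J}g_i}{g_0\prod_{i\in I}g_i}\in H.\qedhere
\]
\end{proof}

\subsection{Root-Uniform Fields}
One more lemma is needed. Its second part is close in spirit to the degree bounds in \cite[Section~3]{GKP26}.

\begin{lemma}\label{lem:uniform}
Let $F$ be root-uniform, let $K$ be a finite extension of $F$, and set $K':=K(\sqrt{-1})$. Then the following statements hold.
\begin{enumerate}
\item For each prime $q$, the field $K'(\mu_q)$ contains all roots of unity of $q$-power order.
\item If $\alpha\in K^\times$ is an $n$-th power in $K'$ for only finitely many $n$, then there is $k_0\in\nn$ such that $[F(\beta):F]\ge k/k_0$ whenever $k\in\nn$ and $\beta^k=\alpha$.
\item If $\zeta\in\mu_\infty$, then $\zeta$ or $\zeta^2$ has nonzero trace from $K(\zeta)$ to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
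(1) A primitive $q$-th root of unity is an $n$-th power in $K'(\mu_q)$ for all $n$ prime to $q$, and hence for all $n$.

(2) For each prime $q$, let $e_q$ be the largest $e$ such that $\alpha$ is a $q^e$-th power in $K'$. Almost all the $e_q$ are zero, and we set $k_0:=\prod_qq^{e_q}$. Suppose that $q^v$ divides $k$, with $v>e_q$, and set $\gamma:=\beta^{k/q^v}$ and $L:=K'(\mu_q)$. By (1) and Kummer theory, $[L(\gamma):L]=q^j$ for some $j\le v$ with $\gamma^{q^j}\in L$. Thus, $\alpha$ is a $q^{v-j}$-th power in $L$. Taking norms and using that $[L:K']$ divides $q-1$, we see that $\alpha$ is also a $q^{v-j}$-th power in $K'$. So $j\ge v-e_q$. As $[L(\gamma):K'(\gamma)]$ also divides $q-1$, it follows that $q^{v-e_q}$ divides $[K'(\gamma):K']$, and hence $[K'(\beta):K']$. Letting $q$ vary, we get $[F(\beta):F]\ge[K'(\beta):K']\ge k/k_0$.

(3) Choose $\xi\in\{\zeta,\zeta^2\}$ whose order $N$ is not congruent to $4$ modulo $8$. It suffices to show that $\sum_{\gamma\in\Gamma}\xi^\gamma\ne0$, where $\Gamma:=\Gal(K(\xi)/K)\subseteq(\zz/N\zz)^\times$. Let $\Delta_q$ be the torsion subgroup of the group of $q$-adic units. It has order $q-1$ for odd $q$, and $\Delta_2=\{\pm1\}$. By (1), the group $\Gal(\overline F/K)$ acts on the roots of unity of $q$-power order through a finite group, and so through $\Delta_q$. Hence $\Gamma$ lies in the image of $\Delta:=\prod_{q\mid N}\Delta_q$. If our sum vanished, then applying the automorphisms $\xi\mapsto\xi^\delta$ of $\qq(\xi)$ and adding over $\delta\in\Delta$ would give
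\[
0=\sum_{\delta\in\Delta}\xi^\delta=\prod_{q\mid N}\ \sum_{\delta\in\Delta_q}\xi_q^\delta,
\]
where $\xi_q$ is the $q$-primary component of $\xi$. The factor $\xi_2+\xi_2^{-1}$, if present, is nonzero by the choice of $\xi$. For odd $q$, the factor is the value at $\xi_q$ of an integer polynomial whose value at $1$ is $q-1$. It is nonzero because the minimal polynomial of $\xi_q$ over $\qq$ has value $q$ at $1$. This contradiction proves (3).
\end{proof}

\begin{theorem}\label{thm:ascent}
Let $F$ be a field of characteristic zero, and let $M$ be an atomic Puiseux monoid. Then the following statements hold.
\begin{enumerate}
\item $F[M]$ is almost atomic if and only if it is quasi-atomic.
\item If $F$ is root-uniform, then $F[M]$ is almost atomic.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $F[M]$ is not almost atomic, and take a nonzero $f\in F[M]\setminus H$. Then $f^\circ\notin H$. Choose levels $(t_n)_{n\ge1}$ such that $f\in F[X^{t_1}]$, $t_n\in t_{n+1}\nn$, and $G=\bigcup_nt_n\zz$. Note that $t_n\to0$. Since $H$ is a group, we can successively choose normalized irreducibles $\ell_n$ of $F[X^{t_n}]$ such that $\ell_1\mid f^\circ$, $\ell_{n+1}\mid\ell_n$, and $\ell_n\notin H$. By Proposition~\ref{prop:in H}, every $\ell_n$ belongs to $F[M]$. None of them is irreducible in $F[M]$, as $\ell_n\notin H$. Thus, $F[M]$ is not quasi-atomic by Lemma~\ref{lem:chain}, and (1) follows.

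For (2), assume in addition that $F$ is root-uniform; we derive a contradiction. Let $r\in\nn$ be a common multiple of the orders of those quotients of $t_1$-roots of $\ell_1$ that are roots of unity. The $r$-th powers of the $t_1$-roots of $\ell_1$ form a Galois orbit $\Lambda$ over $F$ in which no quotient of distinct elements is a root of unity. After rescaling $M$, we can assume that $rt_1=1$, so that $t_n=1/k_n$ with $k_n\in\nn$. Fix $\alpha\in\Lambda$, and set $K:=F(\alpha)$ and $K':=K(\sqrt{-1})$.

If $h$ is a nonconstant normalized divisor of $\ell_1$ in $F[X^{t_n}]$, then $\rho^{k_n}\in\Lambda$ for each $t_n$-root $\rho$ of $h$. By Galois conjugation, $h$ has a $t_n$-root $\beta$ with $\beta^{k_n}=\alpha$. We distinguish two cases.

\smallskip
\noindent\textsc{Case 1:} $\alpha$ is a $k$-th power in $K'$ for only finitely many $k$. Take $k_0$ as in Lemma~\ref{lem:uniform}(2). For $h$ and $\beta$ as above, $\deg h\ge t_n[F(\beta):F]\ge1/k_0$. Hence $\ell_1$ is atomic in $F[M]$ by (D2), contradicting $\ell_1\notin H$.

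\smallskip
\noindent\textsc{Case 2:} $\alpha$ is a $k$-th power in $K'$ for infinitely many $k$, and therefore for all $k$. Taking norms if $K'\neq K$, we see that $\alpha^2$ is a $k$-th power in $K$ for all $k$. Fix $n$ so large that $k:=k_n$ exceeds the bounds that Lemma~\ref{lem:Kummer} gives for the pairs $(\Lambda,\alpha)$ and $(\{\eta^2:\eta\in\Lambda\},\alpha^2)$. Let $\beta$ be a $t_n$-root of $\ell_n$ with $\beta^k=\alpha$. The $t_n$-roots of $\ell_n$ are the conjugates $\rho$ of $\beta$ over $F$. Since $\ell_n\in F[M]$ while $t_n$ and $2t_n$ are gaps, \eqref{eq:power sums} gives
\[
\sum_\rho\rho=\sum_\rho\rho^2=0.
\]
Now $\rho^{2k}=\alpha^2$ if and only if $\rho^k=\alpha$, which holds if and only if $\rho$ is conjugate to $\beta$ over $K$. So Lemma~\ref{lem:Kummer} shows that both $\beta$ and $\beta^2$ have trace zero from $K(\beta)$ to $K$. Choose $\gamma\in K$ with $\gamma^{2k}=\alpha^2$. Then $\zeta:=\beta/\gamma$ is a root of unity, $K(\zeta)=K(\beta)$, and both $\zeta$ and $\zeta^2$ have trace zero. This contradicts Lemma~\ref{lem:uniform}(3).
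\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The implication (a)~$\Rightarrow$~(b) is clear, (b)~$\Rightarrow$~(c) follows from Propositions~\ref{prop:tight} and~\ref{prop:bad fields}, and (c)~$\Rightarrow$~(a) is Theorem~\ref{thm:ascent}(2).
\end{proof}

\begin{example}
Suppose that $F$ is finitely generated over an algebraically closed or real closed field. Then each finite extension $K$ of $F(\sqrt{-1})$ is finitely generated over an algebraically closed field $C$. An element of $C$ is an $n$-th power for every $n$. An element of $K\setminus C$ has nonzero value under some discrete valuation of $K$, so it is an $n$-th power for only finitely many $n$. Thus, $F$ is root-uniform. In particular, $\rr[M]$ and $\cc[M]$ are almost atomic for every atomic Puiseux monoid $M$.

By contrast, finite extensions of finite fields, number fields, and $p$-adic fields contain only finitely many roots of unity. The proof of Lemma~\ref{lem:uniform}(1), which works for any prime $q$ different from the characteristic, shows that none of these fields is root-uniform. Hence Proposition~\ref{prop:bad fields} extends \cite[Theorem~5.1]{GGP25} and \cite[Theorem~3.15]{BGHL26} to all of them.
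\end{example}

One property from our list remains to be considered.

\begin{prop}\label{prop:almost Furstenberg}
If $F$ is algebraically closed of characteristic zero and $M$ is an atomic Puiseux monoid, then $F[M]$ is almost Furstenberg.
\end{prop}

\begin{proof}
Let $b\in F[M]$ be nonconstant. If $b$ is a monomial, then it is atomic and has an irreducible divisor. Otherwise, choose a level $t$ such that $b\in F[X^t]$ and the group $t\zz$ is generated by atoms $n_1t,\dots,n_rt$. As a polynomial in $Y:=X^t$, the element $b$ has a root $y\in F^\times$. By (D1), $a:=Y^{n_1}-y^{n_1}$ is irreducible in $F[M]$. Since $\gcd(n_1,\dots,n_r)=1$, for each root $z\ne y$ of $a$ there is $i$ such that the irreducible $a_z:=Y^{n_i}-z^{n_i}$ does not vanish at $y$. Choose $L$ such that $jt\in M$ for all $j\ge L$, and consider the atomic element $c:=Y^L\prod_za_z$. As $a$ has simple roots, $bc/a\in Y^LF[Y]\subseteq F[M]$. On the other hand, $c$ does not vanish at $y$, so $a$ does not divide $c$ in $F[Y]$. By Lemma~\ref{lem:division} applied to $t\nn_0$, it does not divide $c$ in $F[M]$ either.
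\end{proof}

Let us say that a property of integral domains \emph{fails universally in rank $r$} if there is a reduced torsion-free atomic monoid of rank $r$ none of whose algebras over fields has the property.

\begin{cor}\label{cor:summary}
Being atomic, nearly atomic, Furstenberg, or nearly Furstenberg fails universally in rank one. Being almost atomic, quasi-atomic, almost Furstenberg, or quasi-Furstenberg does not. All eight properties fail universally in rank two.
\end{cor}

\begin{proof}
The first assertion follows from the Main Theorem. The second follows from Theorem~\ref{thm:ascent} and Proposition~\ref{prop:almost Furstenberg} with $F=\cc$. The third follows from Theorem~\ref{thm:rank two}, since each of the eight properties implies the quasi-Furstenberg property.
\end{proof}

The arguments of this section use characteristic zero in an essential way, and we leave the following question open, even for $F=\overline{\ff}_p$.

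\begin{question}
If $F$ is a root-uniform field of positive characteristic, is $F[M]$ almost atomic for every atomic Puiseux monoid $M$?
\end{question}

\end{document}
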